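\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\St}{S_{\rm typ}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fin}{\hfill$\blacksquare$}

\begin{document}
\title{Second order asymptotics of the Page curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mean entanglement of a random pure state with an arbitrary prescribed
density matrix is determined within one nat by a closed formula, and no
decomposition of the density matrix into pure states exceeds this formula.
For random thermal states of finite range Hamiltonians with extensive heat
capacity, we derive from it the correction of order square root of the volume
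predicted by Murthy and Srednicki. The result holds at high temperature in every
dimension, and at every positive temperature for translation invariant chains.
The same expression bounds the thermal average of eigenstate entanglement.
In the middle of the spectrum, where this correction vanishes, Huang's conjecture
on the constant term is proved for windows of diverging width and is disproved
for windows of constant width.
\end{abstract}

\section{Introduction}
The entanglement entropy of a typical pure state in thermal equilibrium is
generally expected to be the thermal entropy of the smaller subsystem.
Its graph against the size of the subsystem is called the Page curve.
Without any constraint on the state, this expectation is correct within half a nat
\cite{Page,FK}. At a finite temperature it can be correct only in the first order.
Murthy and Srednicki \cite{MS} predicted that, for two equal halves,
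the entanglement entropy is
\begin{equation}
\frac S2-\sqrt{\frac{C}{2\pi}}+O(\text{area}),\label{ms}
\end{equation}
where $S$ is the entropy and $C$ is the heat capacity of the whole system.
They also gave a Gaussian crossover for nearly equal parts; see also \cite{DW}.
Their derivation assumes that the coefficients of the state in the product
eigenbasis of the two uncoupled parts form a random band matrix.
To our knowledge, the formula has not been proved for a general class of interacting
Hamiltonians, even for random thermal states. In this paper, we prove it for these states.

The difficulty is the interaction across the cut. When the conserved quantity is a sum of
one-site terms, the constrained space is a direct sum of tensor products, and
Page's formula applies to each summand. In this setting, Vidmar and Rigol
\cite{VR} discovered the square root correction, and the expansion is now known up to the
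constant term \cite{BD,BDM}. An interacting Hamiltonian has no such decomposition.
For its canonical thermal pure states \cite{SS}, integer R\'enyi entropies
have been calculated, and the von Neumann entropy has been obtained by formal
continuation when one part is much smaller than the other \cite{NWFS,FNSW}.
The rigorous results that we know are upper bounds which are tight in the first order
(see \cite{GA}), and Huang's theorem \cite{Huang} that the entanglement in the
middle of the spectrum of a chain falls short of its maximum by a positive constant.
Huang also conjectured the value of this constant for a random state in an energy
window \cite[Conjecture 1]{Huang}. We settle this conjecture as well.

One may doubt that (\ref{ms}) has a meaning in two or more dimensions,
because the area is then at least as large as $\sqrt C$.
It does: the area term is half of the mutual information of the
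Gibbs state, and the remaining error is the square root of the area,
up to logarithmic factors.

Our argument has two steps, as is usual in the information spectrum method \cite{Han}
and its second order form \cite{Hay}. First, we give an estimate for a
general density matrix in terms of the logarithms of its two marginals.
It determines, within one nat, both the typical entanglement and the entanglement of
assistance \cite{DiV}. For the latter quantity, the first order rate was found by Smolin,
Verstraete and Winter \cite{SVW}, and an operational one-shot variant was bounded
in \cite{BuD}. Second, we prove a central limit theorem for the difference of these
logarithms in a Gibbs state. Its main ingredient is an area law for the variance
of the difference between the modular Hamiltonian of a region and its energy.

Section II fixes notations, and section III treats general states.
The finite temperature results are stated in section IV, and their consequences for
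eigenstates in section V. Section VI treats Huang's conjecture.
The proofs are collected in section VII.

\section{Notations}
All Hilbert spaces are finite dimensional, logarithms are natural, and $S(\cdot)$ is the
von Neumann entropy. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is
$\|\cdot\|_2$. Let $\rho$ be a density matrix on $A\otimes B$, where the factors have
dimensions $d_A,d_B$. We put $S_A=S(\rho_A)$, $S_B=S(\rho_B)$ and
\[
\av X=\tr\rho X,\qquad \hat X=X-\av X,\qquad
\|X\|_\rho=\av{X^\dagger X}^{1/2},\qquad \Var X=\|\hat X\|_\rho^2 .
\]

Let $g$ be the centered circular complex Gaussian vector with
$\E|g\rangle\langle g|=\rho$, and put $\psi=g/\|g\|$. We call $\psi$ the
{\em random state} of $\rho$. It is uniformly distributed in a subspace when $\rho$ is
a normalized projection, and it is the canonical thermal pure state when $\rho$ is a
Gibbs state. We define the typical entanglement and the entanglement of assistance by
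\[
\St(\rho)=\E\bigl[\|g\|^2S(\psi_A)\bigr],\qquad
E_a(\rho)=\sup_\nu\int S(\phi_A)\,\nu(d\phi),
\]
where $\nu$ runs over the probability measures on unit vectors with
$\int|\phi\rangle\langle\phi|\,\nu(d\phi)=\rho$.
The law of $\psi$ weighted by $\|g\|^2$ is such a measure, known as the Scrooge
ensemble \cite{JRW}. Hence $\St\le E_a$.

We restrict $A$ and $B$ to the supports of the marginals and omit identity factors.
The operators $\xi_A=-\log\rho_A$ and $\xi_B=-\log\rho_B$ commute. Define
\[
J=-\log\frac{\rho_A\otimes I+I\otimes\rho_B}{2},\qquad \Psi(\rho)=\av J .
\]
Then
\begin{equation}
0\le J-\frac{\xi_A+\xi_B-|\xi_A-\xi_B|}{2}\le\log2 .\label{min}
\end{equation}
Throughout, $Z$ is a standard normal random variable.

\section{General states}
\begin{thm}\label{t1}
Every density matrix $\rho$ satisfies
\begin{equation}
\Psi(\rho)-1\le\St(\rho)\le E_a(\rho)\le\Psi(\rho).\label{one}
\end{equation}
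More generally, if a density matrix $\tau$ satisfies $\tau\le R\rho$, then, with $J$
defined from $\rho$,
\begin{equation}
\tr\tau J-\log R-1\le\St(\tau)\le E_a(\tau)\le\tr\tau J.\label{oneR}
\end{equation}
Further, $\E|S(\psi_A)-\St(\rho)|\le c\|\rho\|^{1/2}\log d_A$ for a universal constant $c$.
\end{thm}

For example, if $\rho$ is pure, then $\Psi(\rho)$ is its entanglement entropy.
If $\rho$ is maximally mixed and $d_A=d_B$, then $\Psi(\rho)=\log d_A$, while Page's
value is asymptotically $\log d_A-1/2$.
In the i.i.d.\ case, we obtain the following refinement of \cite{SVW}.

\begin{cor}\label{c1}
Let $V=\Var(\xi_A-\xi_B)$. Both $E_a(\rho^{\otimes n})$ and $\St(\rho^{\otimes n})$
equal $n\min\{S_A,S_B\}+O(1)$ if $S_A\ne S_B$, and
$nS_A-\sqrt{nV/(2\pi)}+O(1)$ if $S_A=S_B$.
\end{cor}

\section{Second order asymptotics at finite temperature}
\subsection{Setting}
Let $\Lambda\subset\mathbb Z^d$ be a box of $N$ sites with the maximum distance,
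each site carrying $\mathbb C^q$, $q\ge2$. Put $L=\log N$. We consider
\[
H=\sum_{x\in\Lambda}h_x,\qquad \rho=e^{-\beta H}/\tr e^{-\beta H},
\]
where $h_x$ is Hermitian, $\|h_x\|\le1$, and $h_x$ is supported in the ball of radius
$r\ge1$ around $x$. Divide $\Lambda$ into nonempty sets $A$ and $B$.
Let $\partial$ be the set of $x$ whose ball meets both of them. We write
$H=H_A+H_B+H_\partial$ according as the ball meets only $A$, only $B$, or both.
The heat capacities are
\[
C=\beta^2\Var H,\qquad C_A=\beta^2\Var H_A,\qquad C_B=\beta^2\Var H_B .
\]
In this section and the next, we assume one of the following conditions.
\begin{itemize}
\item[(a)] The dimension $d$ and the set $A$ are arbitrary, and $0<\beta\le\beta_0$,
where $\beta_0>0$ depends only on $d$ and $r$.
\item[(b)] We have $d=1$, the interaction is translation invariant, $A$ is an interval, and
$\beta>0$ is arbitrary.
\end{itemize}
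The letters $c,c',\mu$ denote positive constants whose values may change.
They and the constants in $O(\cdot)$ may depend on $d,r,q,\beta$, on the constant $c_0>0$
below, and in case (b) on the interaction. They do not depend on $\Lambda$ or $A$.

\begin{thm}\label{t2}
The operator $K_A=-\log\rho_A-\beta H_A$ satisfies $\Var K_A\le c|\partial|$.
The same holds for $K_B=-\log\rho_B-\beta H_B$.
\end{thm}

\begin{rem}
The localization of $K_A$ near the boundary was observed in \cite{BNH}, and locality of
$\log\rho_A$ was studied under a commutativity hypothesis in \cite{BCP2}.
We need only the variance, which we estimate directly.
\end{rem}

\subsection{Canonical ensemble}
We define
\[
\cP(v)=\frac{S_A+S_B}{2}-\frac12\,\E\bigl|S_A-S_B+\sqrt v\,Z\bigr| .
\]

\begin{thm}\label{t3}
If $C\ge c_0N$, then both $\St(\rho)$ and $E_a(\rho)$ are equal to
\begin{equation}
\cP(C)+O\bigl(L\sqrt{|\partial|}+L^{2d+1}\bigr).\label{can}
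\end{equation}
The entanglement entropy of the random state of $\rho$ is within $ce^{-\mu N}$ of
$\St(\rho)$, except with probability at most $ce^{-\mu N}$.
\end{thm}

The error is $o(\sqrt N)$ whenever $|\partial|=o(N/L^2)$.
In particular, if $S_A=S_B$, as for a reflection symmetric cut, then
\[
\cP(C)=\frac{S(\rho)}2+\frac{I(A:B)_\rho}{2}-\sqrt{\frac C{2\pi}},
\]
where $I(A:B)_\rho=S_A+S_B-S(\rho)$. This is (\ref{ms}) with the area term identified.

\subsection{Narrow energy windows}
In $\rho$, the energy fluctuates by $\sqrt N$. To fix it more precisely, we use the
filtered ensemble
\[
\tau=\frac{w\rho}{\av w},\qquad w=\exp\Bigl(-\frac{\hat H^2}{2\Delta^2}\Bigr).
\]

\begin{thm}\label{t4}
Assume that $C_A,C_B\ge c_0N$ and
\begin{equation}
L^{4d+3}\bigl(1+|\partial|/\sqrt N\bigr)\le\Delta\le\sqrt N/L.\label{width}
\end{equation}
Then both $\St(\tau)$ and $E_a(\tau)$ are equal to
\begin{equation}
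\cP\Bigl(\frac{4C_AC_B}{C_A+C_B}\Bigr)+o(\sqrt N).\label{mic}
\end{equation}
The last statement of Theorem \ref{t3} also holds for $\tau$.
\end{thm}

The function in (\ref{mic}) is the crossover function of \cite{MS}, with the subsystem
entropies taken to be those of the Gibbs marginals. For a chain, or a square cut by a line,
(\ref{width}) allows a polylogarithmic width.

\section{Relation to eigenstate entanglement}
The prediction (\ref{ms}) was originally made for eigenstates of chaotic Hamiltonians.
It cannot hold for the eigenstates of every $H$, since these may be product states.
However, it is always an upper bound on average.

\begin{cor}\label{c2}
Let $\{\phi_j\}$ be any orthonormal eigenbasis of $H$. Under the assumptions of
Theorem \ref{t3}, the average $\sum_j\langle\phi_j|\rho|\phi_j\rangle S((\phi_j)_A)$ is at
most (\ref{can}). Under those of Theorem \ref{t4}, the corresponding average for $\tau$ is
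at most (\ref{mic}).

Conversely, for $0<\delta\le1/N$ there is a Hermitian $H'$, not necessarily local, with
$\|H-H'\|\le\delta$ and with an orthonormal eigenbasis whose Gibbs average of
entanglement is at least $E_a(\rho)-O(\log(1/\delta))$.
\end{cor}

Thus, the coefficient of $\sqrt N$ in the first bound cannot be improved by an argument
that tolerates perturbations of $H$ of norm $\exp(-N^{1/3})$.

\section{Middle of the spectrum}
At infinite temperature $C=0$, and the second term of the Page curve is a constant.
Here we adopt the setting of \cite{Huang}. Let $H=\sum_{i=1}^Nh_i$ be a nearest neighbor
Hamiltonian on a ring of qubits, with $\tr h_i=0$, $\tr h_ih_j=0$ for $i\ne j$, and
$\|h_i\|$ bounded above and below by positive constants.
Let $A$ be an interval of $fN$ sites, where $0<f\le1/2$ is fixed.
Now $H_A$ and $H_B$ are the sums over the bonds inside $A$ and $B$.
Let $s^2,s_A^2,s_B^2$ be the variances of $H,H_A,H_B$ in the maximally mixed state, and
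assume that $s_A^2/s^2\to f$. Let $\psi$ be uniformly distributed in the spectral subspace of
$H$ for $[E-\Delta,E+\Delta]$, where $|E|=o(\sqrt N)$ and $\Delta=o(\sqrt N)$.
Huang conjectured that
\begin{equation}
\lim_{N\to\infty}\bigl(fN\log2-\E S(\psi_A)\bigr)
=\frac{\delta_{f,1/2}-f-\log(1-f)}{2},\label{hc}
\end{equation}
where $\delta_{f,1/2}$ is the Kronecker delta.

\begin{thm}\label{t5}
Equation (\ref{hc}) holds whenever $\Delta\to\infty$.
For every constant $\Delta>0$, there is a sequence of Hamiltonians as above for which it fails.
\end{thm}

\section{Proof of theorems}
We begin with general states. Next, we prepare locality estimates, and use them
to prove Theorems \ref{t2}--\ref{t4}. The proof of Theorem \ref{t5} does not need
these estimates.

\subsection{Proof of Theorem \ref{t1} and Corollary \ref{c1}}
\noindent{\em Proof of converse part:}\quad
Let $\phi=\sum_k\sqrt{\lambda_k}|k\rangle|k\rangle$ be a Schmidt decomposition of a unit
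vector, and complete the Schmidt vectors to bases. For independent uniform phases
$\theta_k$, the unitary
$\sum_ke^{i\theta_k}|k\rangle\langle k|\otimes\sum_le^{-i\theta_l}|l\rangle\langle l|$
fixes $\phi$. Averaging its conjugation over the phases replaces $\rho_A$ and $\rho_B$ by
their diagonal parts. Since the logarithm is operator concave,
\[
-\langle\phi|J|\phi\rangle
\le\sum_k\lambda_k\log\frac{(\rho_A)_{kk}+(\rho_B)_{kk}}2
\le\sum_k\lambda_k\log\lambda_k .
\]
The last step holds because the arguments of the logarithm in the middle sum add up to at
most $1$. Hence $S(\phi_A)\le\langle\phi|J|\phi\rangle$. Averaging over a decomposition of
$\tau$ gives $E_a(\tau)\le\tr\tau J$.

\noindent{\em Proof of direct part:}\quad
Regard $g$ as a $d_A\times d_B$ matrix $G$. The partial traces of $|g\rangle\langle g|$ are
$W_A=GG^\dagger$ and $W_B=(G^\dagger G)^T$. Since $\E\|g\|^2=1$, Jensen's inequality gives
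\begin{equation}
\St(\rho)=-\E\tr W_A\log W_A+\E\|g\|^2\log\|g\|^2\ge-\E\tr W_A\log W_A .\label{norm}
\end{equation}
For $u>0$, put $F(G)=(GG^\dagger+u)^{-1}G$. Its derivative with $G^\dagger$ held fixed is
\[
X\mapsto(W_A+u)^{-1}X\bigl(I-G^\dagger(W_A+u)^{-1}G\bigr)
=u(W_A+u)^{-1}X(G^\dagger G+u)^{-1}.
\]
Gaussian integration by parts,
$\E\,\bar g_iF_i=\sum_j\rho_{ji}\,\E\,\partial F_i/\partial g_j$, therefore yields
\[
\E\tr\frac{W_A}{W_A+u}
=\E\tr\rho\bigl[u(W_A+u)^{-1}\otimes(W_B+u)^{-1}\bigr]
\ge\E\tr\rho\,\frac{u}{(W+u)^2},
\]
where $W=(W_A\otimes I+I\otimes W_B)/2+\epsilon$ and $\epsilon>0$.
The inequality is that of the arithmetic and geometric means, applied to commuting operators.
We subtract both sides from $(1+u)^{-1}$ and integrate over $0<u<T$.
As $T\to\infty$, dominated convergence and the identities
\[
\int_0^\infty\Bigl(\frac x{1+u}-\frac x{x+u}\Bigr)du=x\log x,\qquad
\int_0^\infty\Bigl(\frac1{1+u}-\frac u{(x+u)^2}\Bigr)du=1+\log x
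\]
give
\[
\E\tr W_A\log W_A\le1+\E\tr\rho\log W\le1+\tr\rho\log\E W .
\]
Letting $\epsilon\to0$, we obtain $\St(\rho)\ge\Psi(\rho)-1$.
For (\ref{oneR}), apply the last display to $\tau$, and use $\tau_A\le R\rho_A$,
$\tau_B\le R\rho_B$ and the operator monotonicity of the logarithm before letting
$\epsilon\to0$.

\noindent{\em Proof of concentration:}\quad
Entanglement entropy is $O(\log d_A)$-Lipschitz on the unit sphere
\cite[Lemma III.2]{HLW} and is bounded by $\log d_A$. Hence its homogeneous extension
$\|g\|S(\psi_A)$ is $O(\log d_A)$-Lipschitz in $g$. By the Gaussian Poincar\'e inequality,
its variance is $O(\|\rho\|\log^2d_A)$. It remains to use
$\E|\,\|g\|-1|\le\E|\,\|g\|^2-1|\le(\tr\rho^2)^{1/2}\le\|\rho\|^{1/2}$.

\noindent{\em Proof of Corollary \ref{c1}:}\quad
For $\rho^{\otimes n}$, the observable $\xi_A-\xi_B$ is distributed as a sum of $n$ bounded
i.i.d.\ variables with mean $S_A-S_B$ and variance $V$. If the mean is not zero,
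the expected absolute value of the sum is $n|S_A-S_B|+O(1)$ by Hoeffding's inequality.
Otherwise it is $\sqrt{2nV/\pi}+O(1)$ by Esseen's mean central limit theorem \cite{Ess}.
Now use (\ref{min}) and (\ref{one}).\fin

\subsection{Locality estimates}
We use the Lieb--Robinson bound \cite{LR,BHV} in the following form.
If $H'=\sum_xc_xh_x$ with $c_x\in[-1,1]$, and $X$ is supported in a set $\Sigma$, then
$e^{itH'}Xe^{-itH'}$ is within $c|\Sigma|\,\|X\|e^{c|t|-k}$ in norm of an operator supported
within distance $k$ of $\Sigma$.

For imaginary time, put $m=(2r+1)^d$ and $\theta=2m^2\beta$. Let $U$ be a unitary on
the site $x$. A $j$-fold commutator of $U$ with terms of $H$ is supported on at most
$(j+1)m$ sites, and so it fails to commute with at most $(j+1)m^2$ terms.
Thus the commutator series gives, for $|z|\le1$,
\begin{equation}
\rho^zU\rho^{-z}=\sum_{j\ge0}U_j,\qquad U_0=U,\qquad\|U_j\|\le\theta^j,\label{imag}
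\end{equation}
where $U_j$ is supported within distance $2rj$ of $x$. We choose $\beta_0$ so that
$\beta\le\beta_0$ implies
\begin{equation}
\sum_{j\ge1}2(j+1)(4rj+1)^de^{2rj}\theta^j\le\frac12 .\label{b0}
\end{equation}
In particular, $\theta\le1/2$. Define $D_xX=X-q^{-2}\sum_UUXU^\dagger$, where $U$ runs over
the $q^2$ Weyl unitaries at $x$. The $D_x$ are commuting orthogonal projections for the
Hilbert--Schmidt product, and $D_xX=0$ exactly when $X$ acts trivially on $x$.

\begin{lem}\label{l1}
In case (a), there is a symmetric matrix with entries $\gamma_{xy}\ge0$ and
$\sum_y\gamma_{xy}e^{|x-y|}\le2$ such that, for all operators $X,Y$,
\[
|\av{X^\dagger\hat Y}|\le\sum_{x,y}\gamma_{xy}\|D_xX\|_\rho\|D_yY\|_\rho .
\]
In particular, $\Var X\le2\sum_x\|D_xX\|_\rho^2$.
\end{lem}

Clustering and spectral gaps at high temperature are known \cite{Kl,RFA}.
We derive the form that we need by the commutator method of Helffer and Sj\"ostrand \cite{HS}.

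\noindent{\em Proof:}\quad
On the Hilbert--Schmidt space, define commuting idempotents by
$Q_x(X\rho^{1/2})=(D_xX)\rho^{1/2}$. Explicitly,
$Q_x\zeta=\zeta-q^{-2}\sum_UU\zeta\rho^{-1/2}U^\dagger\rho^{1/2}$.
By (\ref{imag}), $Q_x$ is $D_x$ plus a sum of terms indexed by $j\ge1$, where the $j$-th term
has norm at most $\theta^j$ and acts within distance $2rj$ of $x$.
Put $\Omega_{xy}=\|[Q_x,Q_y^\dagger]\|$. This matrix is symmetric, and (\ref{b0}) gives
$\sum_y\Omega_{xy}e^{|x-y|}\le1/2$. Hence $\gamma=\sum_{n\ge0}\Omega^n$ has the stated bound.

The kernel of $\cL=\sum_yQ_y^\dagger Q_y$ is spanned by $\rho^{1/2}$.
So there is $\zeta$ with $\cL\zeta=\hat Y\rho^{1/2}$. Put $\zeta_x=Q_x\zeta$.
Applying $Q_x$ to this equation, we obtain
\[
(D_xY)\rho^{1/2}=\cL\zeta_x+\sum_y[Q_x,Q_y^\dagger]\zeta_y .
\]
Since $Q_x\zeta_x=\zeta_x$, we have $\tr\zeta_x^\dagger\cL\zeta_x\ge\|\zeta_x\|_2^2$.
Taking the inner product with $\zeta_x$ gives
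$\|\zeta_x\|_2\le\|D_xY\|_\rho+\sum_y\Omega_{xy}\|\zeta_y\|_2$, and therefore
$\|\zeta_x\|_2\le\sum_y\gamma_{xy}\|D_yY\|_\rho$. Finally,
\[
|\av{X^\dagger\hat Y}|=|\tr(X\rho^{1/2})^\dagger\cL\zeta|
\le\sum_x\|D_xX\|_\rho\|\zeta_x\|_2 .
\]
The variance bound follows from $\|\gamma\|\le2$.\fin

In both cases, if $X$ is supported in a ball of radius $k$ and $Y$ outside the concentric
ball of radius $k+\ell$, then
\begin{equation}
|\av{XY}-\av X\av Y|\le c(k+1)^d\|X\|\,\|Y\|e^{-\mu\ell}.\label{clus}
\end{equation}
In case (a), this follows from Lemma \ref{l1}. In case (b), the mutual information between
a left and a right segment of the chain decays exponentially with their distance, uniformly
in their lengths \cite{BCP}. Applying this and Pinsker's inequality on each side of the ball
gives (\ref{clus}).

A site of $A$ at distance $k$ from $B$ lies within distance $k$ of $\partial$.
Hence there are at most $(2k+1)^d|\partial|$ such sites.
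Summing (\ref{clus}) over pairs of terms, we obtain $C_A,C_B=O(N)$,
$\Var H_\partial=O(|\partial|)$, and
\begin{equation}
\begin{gathered}
C=C_A+C_B+O(|\partial|),\qquad
\beta^2\Var(H_A-H_B)=C_A+C_B+O(|\partial|),\\
\beta^2\av{\hat H(H_A-H_B)}=C_A-C_B+O(|\partial|).
\end{gathered}\label{cov}
\end{equation}

\subsection{Proof of Theorem \ref{t2}}
In case (b), Araki's theorem \cite{Ar} states that $\|e^{zH}h_xe^{-zH}\|\le c$ for
$|z|\le\beta$, uniformly in the length of the chain. Since $H_\partial$ has a bounded number
of terms, the Dyson series bounds $e^{-\beta H/2}e^{\beta(H_A+H_B)/2}$ and its inverse.
The same holds with $\beta$ replaced by $-\beta$. Thus
\[
c^{-1}e^{-\beta(H_A+H_B)}\le e^{-\beta H}\le c\,e^{-\beta(H_A+H_B)} .
\]
Taking a partial trace and the logarithm shows that $K_A$ and $K_B$ differ from scalars by
$O(1)$ in norm. This proves case (b). For case (a), we use the next lemma.

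\begin{lem}\label{l2}
In case (a), if $U$ is a unitary on a site $x\in A$ at distance $k$ from $B$, then
$\|[\log\rho_A-\log\rho,U]\|_\rho\le ce^{-\mu k}$.
\end{lem}

The proof rests on the relation between the modular operators of a state and of its marginal,
as in Petz \cite{Petz}. Modular flows and Lieb--Robinson bounds have also been combined
to estimate conditional mutual information \cite{Yang}.

\noindent{\em Proof:}\quad
Give the operators the inner product $(X,Y)=\av{X^\dagger Y}$, and let $\mathcal A$ be the
subspace of operators on $A$. Define $\Gamma X=\rho X\rho^{-1}$, and
$\Gamma_AX=\rho_AX\rho_A^{-1}$ on $\mathcal A$. Both are positive definite, and
\[
(X,\Gamma Y)=\av{YX^\dagger}\ \text{ for all }X,Y,\qquad
(X,\Gamma_AY)=\av{YX^\dagger}\ \text{ for }X,Y\in\mathcal A .
\]
For $u>0$, put $\eta=(\Gamma+u)^{-1}U$ and $\eta_A=(\Gamma_A+u)^{-1}U$.
Then $\eta_A$ is the orthogonal projection of $\eta$ onto $\mathcal A$ for the inner product
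$(\cdot,(\Gamma+u)\cdot)$. Hence, for every $X\in\mathcal A$,
\begin{equation}
u\|\eta-\eta_A\|_\rho^2\le(\eta-X,(\Gamma+u)(\eta-X))\le(1+u)\|\eta-X\|^2 .\label{cea}
\end{equation}
For $X=0$, the middle expression is at most $(U,\Gamma^{-1}U)\le2$, by (\ref{imag}).
For $X=U/u$, it equals $u^{-2}(U,\Gamma^2(\Gamma+u)^{-1}U)\le u^{-2}(U,\Gamma U)=u^{-2}$.
For a third choice, we use the identity
\[
\eta=\frac1{2\sqrt u}\int_{-\infty}^{\infty}
\frac{u^{-it}}{\cosh\pi t}\,\Gamma^{it}\Gamma^{-1/2}U\,dt .
\]
Here $\Gamma^{it}$ is a real time evolution. Expand $\Gamma^{-1/2}U$ by (\ref{imag}).
The terms with $2rj>k/2$, and the times $|t|>c'k$, contribute exponentially little in $k$.
If $c'$ is small, the Lieb--Robinson bound approximates the rest by an element of
$\mathcal A$ with exponentially small error. So there is $X\in\mathcal A$ with
$\|\eta-X\|\le\epsilon/\sqrt u$, where $\epsilon=\min\{1,ce^{-\mu k}\}$; the value $1$ is
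allowed because $\|\eta\|\le1/\sqrt u$. By (\ref{cea}),
\[
\|\eta-\eta_A\|_\rho\le
\min\bigl\{\sqrt{2/u},\ \epsilon\sqrt{1+u}/u,\ u^{-3/2}\bigr\}.
\]
Finally,
$[\log\rho_A-\log\rho,U]=(\log\Gamma_A)U-(\log\Gamma)U=\int_0^\infty(\eta-\eta_A)\,du$.
Using the three bounds on $(0,\epsilon)$, $(\epsilon,1/\epsilon)$ and $(1/\epsilon,\infty)$,
respectively, we see that the integral has norm $O(\sqrt\epsilon)$.\fin

For $x$ and $U$ as in the lemma,
$[K_A,U]=-[\log\rho_A-\log\rho,U]+\beta[H-H_A,U]$.
The last commutator is bounded, and it vanishes if $k>2r$.
Since $D_xK_A=q^{-2}\sum_UU[U^\dagger,K_A]$, we have $\|D_xK_A\|_\rho\le ce^{-\mu k}$.
Also $D_xK_A=0$ for $x\in B$. Lemma \ref{l1} gives
\[
\Var K_A\le c|\partial|\sum_k(2k+1)^de^{-2\mu k}=O(|\partial|).
\]
The proof for $B$ is the same.\fin

\subsection{Central limit estimates}
The next lemma uses Tikhomirov's method \cite{Tik}, which was applied to the energy of quantum
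lattice systems in \cite{BC}. We need it for a product of two noncommuting exponentials.

\begin{lem}\label{l3}
Let $Y=\sum_xc_x\hat h_x$ and $\lambda,c_x\in[-1,1]$. Assume that
$v=\Var(\lambda H+Y)$ is at least a positive constant times $N$. Then, for $|t|\le c'L^{-2d}$,
\[
\bigl|\av{e^{it\lambda\hat H}e^{itY}}-e^{-vt^2/2}\bigr|
\le cL^{2d}\min\{|t|,N^{-1/2}\}.
\]
\end{lem}

\noindent{\em Proof:}\quad
Changing the signs of $\lambda$ and $c_x$, we may take $t\ge0$.
Put $V=e^{it\lambda\hat H}e^{itY}$ and $\varphi(t)=\av V$. Then $V'=i\sum_xy_x(t)V$, where
\[
y_x(t)=\lambda\hat h_x+c_xe^{it\lambda H}\hat h_xe^{-it\lambda H}=y_x(0)+O(t).
\]
Since $\rho$ commutes with $H$, we have $\av{y_x(t)}=0$ and $\Var\sum_xy_x(t)=v$.
Thus $|\varphi'|\le\sqrt v=O(\sqrt N)$.

Let $\ell$ be a sufficiently large multiple of $L$. Define $V_x$ by deleting, from both exponents
of $V$, the terms indexed within distance $\ell$ of $x$. Put $U_x=V_xV^\dagger$.
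If $P_1$ and $P_2$ are the parts deleted from $\hat H$ and $Y$, then
$U_x=T_1e^{it\lambda H}T_2e^{-it\lambda H}$, where the unitaries $T_1,T_2$ start from $I$ and
solve
\[
T_1'=-i\lambda T_1e^{it\lambda H}P_1e^{-it\lambda H},\qquad
T_2'=-iT_2e^{itY}P_2e^{-itY}.
\]
These equations give
\begin{equation}
I-U_x=it\sum_{|x'-x|\le\ell}y_{x'}(0)+O(t^2\ell^{2d}),\qquad
\|I-U_x\|=O(t\ell^d).\label{ux}
\end{equation}
With the Lieb--Robinson bound, they also show that $U_x$ is supported within distance $2\ell$
of $x$, up to an error $O(N^{-10})$. Likewise, $y_x(t)$ is supported within distance
$\ell/2$ of $x$ up to this error. Hence (\ref{clus}) gives $\av{y_x(t)V_x}=O(N^{-10})$, so
\[
\varphi'=i\av{\Theta V}+O(N^{-3}),\qquad \Theta=\sum_xy_x(t)(I-U_x).
\]
By (\ref{ux}) and (\ref{clus}), $\av\Theta=itv+O(Nt^2\ell^{2d}+N^{-3})$.
In $\Var\Theta^\dagger$, there are $O(N\ell^d)$ pairs of sites within distance $5\ell$, and
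each contributes $O(t^2\ell^{2d})$. The other pairs contribute $O(N^{-6})$ in total.
Since $V$ is unitary, $|\av{\hat\Theta V}|^2\le\Var\Theta^\dagger$. Therefore
\begin{equation}
\varphi'=-tv\varphi
+O\bigl(Nt^2\ell^{2d}|\varphi|+\sqrt N\,t\ell^{2d}+N^{-3}\bigr).\label{ode}
\end{equation}
If $c'$ is small, the first error is at most $tv|\varphi|/2$ and the others are $O(\sqrt N)$.
As $|\varphi'|=O(\sqrt N)$, it follows that $t|\varphi|=O(N^{-1/2})$.
So the first error in (\ref{ode}) is absorbed by the second. Solving the equation with
$\varphi(0)=1$, we obtain
\[
|\varphi(t)-e^{-vt^2/2}|\le c\sqrt N\ell^{2d}\,\frac{1-e^{-vt^2/2}}{v}+cN^{-3}t,
\]
which implies the claim.\fin

From now on, until the end of the proof of Theorem \ref{t4}, we put
\[
X=\hat\xi_A-\hat\xi_B,\qquad Y=\beta(\hat H_A-\hat H_B),\qquad
\text{so that}\quad X-Y=\hat K_A-\hat K_B .
\]

\begin{lem}\label{l4}
If a density matrix satisfies $\tau\le R\rho$, then $\tr\tau(X-Y)^2\le cR|\partial|$ and
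$|\tr\tau(e^{iuX}-e^{iuY})|\le c|u|\sqrt{R|\partial|}$ for all real $u$.
\end{lem}

\noindent{\em Proof:}\quad
The unitary $e^{itX}$ is a tensor product of a function of $\rho_A$ and a function of $\rho_B$.
Hence $e^{itX}\rho e^{-itX}$ has the same marginals as $\rho$. By Theorem \ref{t2},
\[
\|(X-Y)e^{itX}\tau^{1/2}\|_2
\le\sqrt R\,\bigl(\|\hat K_A\|_\rho+\|\hat K_B\|_\rho\bigr)\le c\sqrt{R|\partial|}.
\]
The case $t=0$ is the first claim. The left side is the norm of the derivative of
$e^{-itY}e^{itX}\tau^{1/2}$, and integration gives the second claim.\fin

\begin{lem}\label{l5}
Let $\chi$ be a real random variable. Assume that $\E\chi^2\le M$, $\sigma^2\le M$, and
$|\E e^{iu\chi}-e^{-\sigma^2u^2/2}|\le\epsilon+\kappa|u|$ for all real $u$, where $M\ge4$,
$0\le\epsilon\le1$ and $\kappa\ge1$. Then, for every real $a$,
\[
\bigl|\E|a+\chi|-\E|a+\sigma Z|\bigr|\le c\bigl(\sqrt{\epsilon M}+\kappa\log M\bigr).
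\]
\end{lem}

\noindent{\em Proof:}\quad
Put $u_0=\sqrt{\epsilon/M}+1/M<1$. Taylor's formula at $u_0$ gives
$|\E\chi|\le\epsilon/u_0+\kappa+Mu_0$. Split the integral
$|x|=\pi^{-1}\int_{\mathbb R}(1-\cos ux)u^{-2}du$ at $|u|=u_0$.
The inner part is a function of $x$ whose first and second derivatives are bounded by $2$ and
$u_0$. It contributes at most $2|\E\chi|+Mu_0$ to the difference.
For the outer part, use the hypothesis when $|u|\le1$ and the bound $2$ when $|u|>1$.
It contributes at most $\epsilon/u_0+\kappa\log M+2$.\fin

\subsection{Proof of Theorem \ref{t3}}
By (\ref{min}) and (\ref{one}), both quantities equal
\[
\tfrac12(S_A+S_B)-\tfrac12\av{|S_A-S_B+X|}+O(1).
\]
Lemma \ref{l4} and (\ref{cov}) give $\av{X^2}=O(N)$. So (\ref{can}) is immediate if
$|\partial|$ exceeds a fixed small multiple of $N$. Otherwise $\Var Y\ge c_0N/2$ by (\ref{cov}).
Lemma \ref{l3} with $\lambda=0$ then gives
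$|\av{e^{iuY}}-e^{-u^2\Var Y/2}|\le cL^{2d}|u|$. This bound holds for all $u$, because it is
trivial outside the range of the lemma. By Lemma \ref{l4}, we can apply Lemma \ref{l5} to the
distribution of $X$ in $\rho$, with
\[
\sigma^2=\Var Y,\qquad\epsilon=0,\qquad
\kappa=O(\sqrt{|\partial|}+L^{2d}),\qquad M=O(N).
\]
Since $|\sigma-\sqrt C|=O(\sqrt{|\partial|})$, this proves (\ref{can}).

For the last statement, by Theorem \ref{t1} and Markov's inequality, it suffices to show that
$\|\rho\|\le e^{-\mu N}$. Depolarize each site of a pure ground state with probability
$p\le1/2$. Its energy increases by at most $2mpN$. The minimum output entropy of depolarizing
channels is additive \cite{King}, so its entropy becomes at least $N(p/2)\log(2/p)$.
The Gibbs variational principle gives
$-\log\|\rho\|\ge Np\bigl(\tfrac12\log(2/p)-2\beta m\bigr)$, and we take $p$ small.\fin

\subsection{Proof of Theorem \ref{t4}}
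Condition (\ref{width}) implies $|\partial|=o(N)$. By (\ref{cov}), both eigenvalues of the
covariance matrix of $H$ and $Y$ are of order $N$. Hence Lemma \ref{l3} gives,
for $|t|,|u|\le c'L^{-2d}$,
\[
\av{e^{it\hat H}e^{iuY}}=e^{-\Var(tH+uY)/2}+O(L^{2d}/\sqrt N).
\]
Average over a centered normal $t$ of variance $\Delta^{-2}$, which turns $e^{it\hat H}$ into $w$.
The probability of $|t|>c'L^{-2d}$ is $O(1/N)$. Thus
\begin{gather*}
\av{we^{iuY}}=\frac{\Delta\,e^{-\sigma^2u^2/2}}{\sqrt{\Var H+\Delta^2}}+O(L^{2d}/\sqrt N),\\
\sigma^2=\Var Y-\frac{\av{\hat HY}^2}{\Var H+\Delta^2}=\frac{4C_AC_B}{C_A+C_B}+o(N).
\end{gather*}
Taking $u=0$, we obtain $\tau\le R\rho$ with $R=1/\av w=O(\sqrt N/\Delta)$.
In particular, $R|\partial|=O(N/L^{4d+3})$. Dividing by $\av w$ and using Lemma \ref{l4},
we obtain, for all real $u$,
\begin{equation}
|\tr\tau e^{iuX}-e^{-\sigma^2u^2/2}|\le\epsilon+\kappa|u|,\qquad
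\epsilon=O(L^{2d}/\Delta),\quad\kappa=O(\sqrt{R|\partial|}+L^{2d}).\label{chf}
\end{equation}

Next, we bound the second moment. Put $k=\lceil L\rceil$, and let $\ell$ be a large multiple
of $L^2$. Expand $\av{Y^{2k}}$ as a sum over $2k$-tuples of sites. By (\ref{clus}), the tuples
in which some entry is farther than $\ell$ from all the others contribute at most
$(cN)^{2k}e^{-\mu\ell}\le1$. In any other tuple, the graph joining entries within distance
$\ell$ has a spanning forest with at most $k$ components. There are at most $(2k+1)^{2k}$ rooted
forests, and for large $N$ each has at most $N^k(2\ell+1)^{dk}$ placements. Hence
\[
\tr\tau Y^2\le\bigl(R\av{Y^{2k}}\bigr)^{1/k}=O(k^2N\ell^d)=O(NL^{2d+2}).
\]
By Lemma \ref{l4}, the same bound holds for $\tr\tau X^2$. Lemma \ref{l5}, (\ref{chf}) and
(\ref{width}) now give
\[
\tr\tau|S_A-S_B+X|=\E|S_A-S_B+\sigma Z|+O(\sqrt{N/L}).
\]
Finally, $\hat\xi_A+\hat\xi_B=\beta\hat H-\beta\hat H_\partial+\hat K_A+\hat K_B$.
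In $\tau$, the last three terms have mean $O(\sqrt{R|\partial|})$. Also
$|\hat H|\le3\Delta\sqrt L$ except with probability $RN^{-9/2}$, and $\|\hat H\|\le2N$.
Hence $\tr\tau(\xi_A+\xi_B)=S_A+S_B+o(\sqrt N)$. Combining these estimates with (\ref{min})
and (\ref{oneR}) proves (\ref{mic}). Concentration follows from $\|\tau\|\le R\|\rho\|$.\fin

\subsection{Proof of Corollary \ref{c2}}
The upper bounds hold because an eigenbasis of $H$ gives a decomposition of $\rho$ and of $\tau$.

For the converse, take $H'=\delta\lfloor H/\delta\rfloor$. Its Gibbs state is
$\rho'=\sum_jp_j\pi_j$, where the $\pi_j$ are its at most $2N/\delta+2$ normalized
eigenprojections. We have $e^{-\beta\delta}\rho\le\rho'\le e^{\beta\delta}\rho$.
A uniformly random basis of the range of $\pi_j$ has expected mean entanglement $\St(\pi_j)$,
so some basis has at least this value. Applying (\ref{oneR}) with $R=e^{\beta\delta}/p_j$ gives
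\[
\sum_jp_j\St(\pi_j)\ge\tr\rho'J-\log(2N/\delta+2)-\beta\delta-1 .
\]
Since $J\ge0$ and $\Psi(\rho)=O(N)$, we have
$\tr\rho'J\ge e^{-\beta\delta}\Psi(\rho)\ge E_a(\rho)-O(1)$.\fin

\subsection{Proof of Theorem \ref{t5}}
For a nearest neighbor chain of $n$ sites with bounded terms, in a product state with energy
variance of order $n$, the distribution function of the energy differs uniformly by
$O(n^{-1/2})$ from the normal one with the same mean and variance \cite[Lemma 1]{RCA}.
As in \cite{Huang}, we apply this to $H$, $H_A$ and $H_B$ in the maximally mixed state.
By convolution, it also holds for $H_0=H_A+H_B$. Note that $s^2$ is of order $N$,
$s_A^2+s_B^2=s^2+O(1)$, and $\|H-H_0\|=O(1)$.

Assume that $\Delta\to\infty$. Let $\Pi$ and $\Pi_0$ be the spectral projections of $H$ and
$H_0$ for the window, and put $D=\tr\Pi$. Then
$p=D/(d_Ad_B)=(1+o(1))\,2\Delta/(\sqrt{2\pi}\,s)$. Uniformly in $a\in\mathbb R$, the
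fraction of the eigenvalues $b$ of $H_B$ with $|a+b-E|\le\Delta$ is
\begin{equation}
p\,\bigl(\omega(a/s_A)+o(1)\bigr),\qquad
\omega(z)=\frac1{\sqrt{1-f}}\exp\Bigl(-\frac{fz^2}{2(1-f)}\Bigr).\label{row}
\end{equation}
If $f=1/2$, the same statement holds with $A$ and $B$ exchanged.

\noindent{\em Removal of the interaction:}\quad
Let $F$ be the function that equals $1$ on the window and decreases linearly to $0$ over a
distance $\sqrt\Delta$ on each side. The two slopes contain $O(D/\sqrt\Delta)$ eigenvalues of
$H$ or $H_0$. This bounds $\|\Pi-F(H)\|_2^2$ and $\|\Pi_0-F(H_0)\|_2^2$.
Between an eigenvector of $H$ and one of $H_0$, the matrix element of $F(H)-F(H_0)$ is at most
$\Delta^{-1/2}$ times that of $H-H_0$ in modulus. It vanishes unless one of the two
eigenvalues is in the support of $F$. Hence $\|F(H)-F(H_0)\|_2^2=O(D/\Delta)$, and
$\|\Pi-\Pi_0\|_2^2=o(D)$.

Let $\zeta$ be a standard complex Gaussian vector, and regard $\Pi\zeta/\sqrt D$ and
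$\Pi_0\zeta/\sqrt D$ as matrices $G$ and $G_0$. Then $\E\|G-G_0\|_2^2\to0$.
Let $\nu$ and $\nu_0$ be the mean empirical eigenvalue distributions of $d_AGG^\dagger$ and
$d_AG_0G_0^\dagger$. By Mirsky's inequality, the sum of the squared differences of the ordered
singular values of $G$ and $G_0$ is at most $\|G-G_0\|_2^2$.
So $\nu$ converges weakly to the limit of $\nu_0$, if the latter exists.

\noindent{\em The limit of $\nu_0$:}\quad
In the eigenbases of $H_A$ and $H_B$, the entries of $G_0$ are independent. The variance is
$1/D$ if the row and column energies satisfy $|a+b-E|\le\Delta$, and is $0$ otherwise.
By Wick's formula, the $k$-th moment of $\nu_0$ is a sum over pairings.
A pairing gives a connected bipartite multigraph with $k$ edges, $i$ row vertices and $j$ column
vertices, so $i+j\le k+1$. Its contribution is
\[
d_A^{\,i-1}d_B^{\,j-k}p^{-k}P,
\]
where $P$ is the probability that independent uniformly chosen eigenvalues at the vertices
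satisfy the energy constraint on every edge. Since $d_A\le d_B$ and $1/p=O(\sqrt N)$,
the contributions with $i+j\le k$ vanish exponentially.
The remaining graphs are trees, their number is the $k$-th Catalan number, and each
contributes $(d_A/d_B)^{i-1}p^{-k}P$.

If $f<1/2$, only the star with $i=1$ survives, and (\ref{row}) gives the limit $\E\omega(Z)^k$.
If $f=1/2$, root the tree at a row vertex with energy $a$. Under the constraints, every energy
in the tree is $\pm a+o(\sqrt N)$. The function $\omega$ is even, bounded and uniformly
continuous. So, when we sum over the leaves successively, each gives a factor
$p(\omega(a/s_A)+o(1))$. Thus every tree contributes $\E\omega(Z)^k$ in the limit.

These are the moments of the bounded variable $\omega(Z)T$, where $T=1$ if $f<1/2$, and
$T$ is an independent Marchenko--Pastur variable of ratio one if $f=1/2$.
Hence $\nu_0$ and $\nu$ converge weakly to its law. In both cases, $\E\omega(Z)=\E T=1$ and
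$\E T\log T=\delta_{f,1/2}/2$.

\noindent{\em Convergence of the entropy:}\quad
For large $N$, we have $\Delta^2+(H_0-E)^2\le2(\Delta^2+(H-E)^2)$. Inverting this inequality gives
\[
\Pi\le\frac{2\Delta^2}{\Delta^2+(H-E)^2}\le\frac{4\Delta^2}{\Delta^2+(H_0-E)^2}.
\]
Every interval of length $\Delta$ contains a fraction $O(p)$ of the eigenvalues of $H_A$, and
of $H_B$. So the marginals of $\pi=\Pi/D$ satisfy $\pi_A\le c/d_A$ and $\pi_B\le c/d_B$.
By Wick's formula, $\int x^2\nu(dx)=d_A(\tr\pi_A^2+\tr\pi_B^2)=O(1)$.
Hence $x\log x$ is uniformly integrable for $\nu$.
The norm of $G$ is independent of its direction, so $\E S(\psi_A)=\St(\pi)$. Also
$0\le\E\|G\|_2^2\log\|G\|_2^2\le1/D$. Thus the equality in (\ref{norm}) gives
\[
\log d_A-\E S(\psi_A)=\int x\log x\,\nu(dx)+o(1)\ \to\
\E\,\omega(Z)\log\omega(Z)+\E\,T\log T .
\]
The first expectation is $(-f-\log(1-f))/2$. This proves (\ref{hc}).

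\noindent{\em Constant width:}\quad
Let $N$ be even, $E=0$, and
$H=2\Delta(\sigma^z_1+\sigma^z_2)+4\Delta\sum_{i\ge3}\sigma^z_i$, where the sites $1$ and $2$
belong to $A$. The assumptions of section VI hold. All eigenvalues are multiples of $4\Delta$,
so the spectral subspace is $\ker H$. Since $\sum_{i\ge3}\sigma_i^z$ has even eigenvalues,
$\sigma^z_1+\sigma^z_2=0$ on this subspace. Therefore $S(\psi_A)\le(fN-1)\log2$.
The right side of (\ref{hc}) is at most $1/4+(\log2)/2<\log2$, so (\ref{hc}) fails.\fin

\section{Concluding remarks and future study}
The typical entanglement and the largest mean entanglement of a density matrix are both,
up to a constant, the expected minimum of $\xi_A$ and $\xi_B$.
The square root correction to the Page curve is the gap between this expected minimum and
the minimum of the two expectations.

For eigenstates, we have proved only an upper bound on averages. Whether the eigenstates of a
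given chaotic Hamiltonian attain it remains open.
Theorem \ref{t1} holds at every temperature, but our evaluation of $\Psi$ for $d\ge2$ needs
high temperature. It would also be useful to extend Theorem \ref{t4} to sharp
windows of constant width. The counterexample in Theorem \ref{t5} shows that arithmetic
properties of the spectrum can then affect at least the constant term.

\end{document}
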